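# Absence of Dynamical Arrest in Bead-Spring Polymer Melts: Bounds on the α-Relaxation Uniform in Chain Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the equilibrium α-relaxation of the Lennard-Jones/FENE polymer melt under Brownian dynamics, at all densities and arbitrarily low temperatures. For monodisperse melts the relaxation time of the incoherent scattering function is bounded uniformly in chain length and system size. It therefore diverges at no positive temperature, even for infinite molecular weight. For long chains with a Flory length distribution it obeys an Arrhenius bound. Both results rest on an inequality which bounds the incoherent scattering function by the static form factor of a subchain of $s$ monomers. If the repulsive core is levelled off at an arbitrarily large height, this inequality holds in the Flory melt from the time $s^4e^{E/T}$ on. For Gaussian chain statistics it makes de Gennes' $t^{1/4}$ law a lower bound on the monomer displacement.

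## 1 Introduction

Whether the relaxation time of a glass former diverges at a positive temperature cannot be decided by fitting data. Polymers are a natural place to look for such a divergence. The entropy theory of Gibbs and DiMarzio [1] was made for them, and mode coupling theory (MCT) predicts an ideal glass transition that persists for infinitely long chains [2,3].

Bennemann, Paul, Binder and Dünweg [4] introduced what has become the standard model for this problem. Their α-relaxation times and monomer mobilities follow power laws with $T_c=0.32$ at constant volume and $T_c=0.45$ at constant pressure. Vogel-Fulcher-Tammann (VFT) laws with $T_0=0.215$ and $0.34$ fit equally well. Other cooling paths were studied in Ref. [5]. Activated processes are generally believed to remove the singularity at $T_c$, while the status of $T_0$ is debated [6].

The exact results known to us do not settle the matter for polymers. Eckmann and Procaccia [7] argue that finite systems of soft particles remain ergodic, but give no bound uniform in system size. Montanari and Semerjian [8] bound relaxation times by a static length, which might itself diverge. Positive self-diffusion is known for lattice gases [9] and for Brownian hard particles [10]. Such proofs move one particle past its neighbours. Moving a whole chain of $N$ beads in this way costs an energy of order $N$, so nothing survives as $N\to\infty$.

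Here we use de Gennes' picture of stored length diffusing along a chain [11]. It is usually analysed in models with postulated defects and fixed obstacles [12]. We show that such defects exist in the Gibbs state of the interacting melt, and that they move at a cost independent of $N$. No knowledge of the low-temperature structure is needed. Our tools are adapted from Kesten's pattern theorem [13], Ruelle's superstability estimates [14], the double-bridging move [15] and the path method for Poincaré inequalities [16].

Section 2 defines the model and reduces the problem to a variance estimate. Section 3 derives the static properties that we need. Section 4 treats the structural relaxation and the monomer displacement, and Section 5 discusses the scope of the results.

## 2 Model and Method

A periodic cube of volume $V=L^3$, $L\ge20$, contains $M$ beads in $J$ chains of mean length $\bar N=M/J$. The energy $H$ is that of Ref. [4]. All pairs interact through

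$$v(r)=4(r^{-12}-r^{-6})+\text{const}\quad (r<r_c=2^{7/6}),$$

which is continuous and vanishes beyond $r_c$. Bonded beads also interact through

$$U(r)=-15R_0^2\ln(1-r^2/R_0^2),\qquad R_0=1.5 .$$

We have $v\ge-1$, and $U\ge0$ is increasing and convex. The *levelled* model has $\min(v,h)$ in place of $v$, for any fixed $h\ge h_0$, with $h_0$ given in Section 3.1. Unless it is named, we mean the original model.

We take $T=1/\beta\le2$ and $\rho=M/V$ in an arbitrary interval $[\rho_1,\rho_2]$ with $\rho_1>0$. This covers any cooling path within that density range.

The chain lengths are either *prescribed* or those of the *Flory melt*. In the Flory melt the bond graph ranges over all unions of $J$ disjoint paths, single beads included, with weight $e^{-\beta H}$. For ideal chains this gives Flory's exponential length distribution. Given its graph, a Flory melt is a melt with prescribed lengths. Bonds never change during the motion.

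The dynamics is $dx_i=-\nabla_iH\,dt+\sqrt{2T}\,dW_i$, started in equilibrium. Its generator $\mathcal L$ has the Dirichlet form $\mathcal E(u)=T\sum_i\langle|\nabla_iu|^2\rangle$. We study

$$F_q(t)=\frac1M\sum_j\big\langle e^{i\mathbf q\cdot(x_j(t)-x_j(0))}\big\rangle,\qquad g(t)=\frac1M\sum_j\big\langle|x_j(t)-x_j(0)|^2\big\rangle,$$

and the form factor of subchains of $s$ beads,

$$P_s(q)=\frac1M\sum_j\Big\langle\Big|\frac1s\sum_{l=0}^{s-1}e^{i\mathbf q\cdot x_{j+l}}\Big|^2\Big\rangle .$$

The last sum runs over the subchains that exist. $F_q$ and $P_s$ are averaged over the direction of $\mathbf q$. As in Ref. [4], $\tau_\alpha$ is defined by $F_q(\tau_\alpha)=0.3$.

Chains are unwrapped, with their first bead in the box. The function $f=e^{i\mathbf q\cdot x_j}$ gains a phase when its chain is shifted by a box vector, and $\mathcal L$ is self-adjoint on functions with this property. Hence $\phi(t)=\langle f^*e^{t\mathcal L}f\rangle$ is positive and nonincreasing. $F_q$ is its average.

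Constants $C,c>0$ may change from line to line. They may depend on $\rho_1,\rho_2,h$ and on an accuracy $\eta$, but not on $T$, $M$, $J$ or the chain lengths. Since $\beta\ge1/2$, constant factors can be absorbed into $e^{\beta C}$. "Prob" and "mean" include a uniform choice of the tagged bead.

**Lemma 1.** Let $\mathcal G$ be a σ-algebra, possibly involving auxiliary randomness, and let $\Gamma\in\mathcal G$. Suppose that $u=e^{t\mathcal L}f$ satisfies $\langle1_\Gamma\mathrm{Var}(u|\mathcal G)\rangle\le\tau\mathcal E(u)$. Then, with $L^2$ norms,

$$\sqrt{\phi(t)}\le\|1_\Gamma\langle f|\mathcal G\rangle\|+\|1_{\Gamma^c}\|+\sqrt{\tau/t}.\tag{1}$$

*Proof.* The spectral theorem gives $\|u\|^2=\phi(2t)\le\phi(t)$ and $\mathcal E(u)\le\phi(t)/t$. Write

$$\phi(t)=\langle1_\Gamma\langle f^*|\mathcal G\rangle u\rangle+\langle1_{\Gamma^c}f^*u\rangle+\langle1_\Gamma\mathrm{Cov}(f,u|\mathcal G)\rangle,$$

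apply the Cauchy-Schwarz inequality to each term, and divide by $\sqrt{\phi(t)}$. ∎

By Minkowski's inequality, (1) remains true when all squares are averaged over the tagged bead, the direction of $\mathbf q$ and the chain lengths.

## 3 Static Properties

Let $m_i$ be the number of beads within distance 5 of bead $i$, itself included. Let $r_i$ be its distance to the nearest other bead.

We often use the following fact. If at most $m$ beads are within interaction range of a ball of fixed radius, then half of the ball is at distance at least $cm^{-1/3}$ from all beads. We call these points *free*. A bead placed at a free point has pair energy at most $Cm^5$. Anywhere in the ball its pair energy is at least $-m$.

### 3.1 Packing Behaviour

Tile the box with cubic cells of side between $a/2$ and $a$. Each cell has at most $\kappa=(4r_c/a+3)^3$ *neighbours* within distance $r_c$, itself included. Fix $a$ so small that $v\ge h_0:=20\kappa$ inside a cell. Let $k_z$ be the number of beads in cell $z$.

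**Lemma 2.** In both models and for any chain lengths, the mean bond energy per bead is at most $C$. The mean number of beads within distance $D\ge1$ of a bead is at most $CD^3$. In the original model the mean of $r_i^{-12}$ is at most $C$.

*Proof.* Let $v_\pm$ be the positive and negative parts of the pair potential. Then

$$\sum v_+\ge10\kappa\Big(\sum k_z^2-M\Big),\qquad \sum v_-\le\frac\kappa2\sum k_z^2 .$$

So $H^+=\sum U+\sum v_+$ satisfies $H\ge H^+/2-\kappa M$. With $Z$ the partition function,

$$\langle e^{\beta H^+/2}\rangle\le e^{\beta\kappa M}V^JC^M/Z .$$

To bound $Z$, take a cubic grid with at least $M$ sites and spacing $b\in[c,1]$. Lay the chains one after another along a path through the grid, in any of $J!$ orders. Let each bead vary in a cube of side $b/10$. This gives $Z\ge J!\,e^{-\beta CM}$.

Since $V^J/J!\le e^V$, Jensen's inequality yields $\langle H^+\rangle\le CM$, and hence $\langle\sum k_z^2\rangle\le CM$. The claims follow from $2k_zk_{z'}\le k_z^2+k_{z'}^2$ and from $v(r)\ge r^{-12}$ for $r\le0.9$. ∎

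The directional average of $e^{i\mathbf q\cdot\mathbf r}$ is $\sin(qr)/qr$. Separating the pairs closer than $D$ from the others, we obtain

$$P_s(q)\le\frac1{qD}+\frac{CD^3}s\qquad(D\ge1).\tag{2}$$

### 3.2 Chain Conformations

Let $n$ be a multiple of 4. The *window* of a tagged bead consists of that bead and the $n$ beads on either side of it along the chain. We label them $x_0,\dots,x_{2n}$. The first $n/4$ and the last $n/4$ of them form the left and right *zones*. A fraction at most $2n/\bar N$ of the beads have no window.

Five consecutive beads $b_0,\dots,b_4$ form a *pattern* if:

- $|b_2-b_1|<0.1$;
- $|b_1-b_0|$, $|b_3-b_1|$ and $|b_4-b_3|$ lie in $[0.2,1.3]$;
- $b_1$ and $b_3$ each have at most $m_*$ beads within distance 5.

The bead $b_2$ is a unit of stored length.

**Lemma 3.** For each $\eta>0$ there are a constant $m_*$ and $p=e^{-\beta C}$ with the following property, in both models and for any chain lengths. If $n\ge p^{-2}$ and $\bar N\ge Cn$, then with probability at least $1-\eta$ the window exists and each zone contains at least $pn$ disjoint patterns.

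*Proof.* Cut the zones into blocks of $\ell$ bonds. Condition on all beads except the interior beads of the blocks. Call a block with ends $e,e'$ *usable* if $|e-e'|\le\ell(R_0-\varepsilon)$ and at most $m'$ conditioned beads lie within $4\ell$ of $e$.

By Lemma 2 and the convexity of $U$, the mean fraction of unusable blocks is at most $C/U(R_0-\varepsilon)+C\ell^3/m'$. Choose $\varepsilon\le0.1$ small, then $\ell\ge18/\varepsilon$, then $m'$ large. By Markov's inequality, half of the blocks in each zone are usable with probability at least $1-\eta/2$.

Every interior bead is within $1.5\ell$ of the first end of its block. So any possible interior position in a usable block has at most $m_*=m'\ell$ beads within distance 5, whatever the other blocks do.

In a usable block, place the first four interior beads on a ray from $e$, at distances $1$, $1.05$, $2$ and $3$. Space the others evenly on the segment from the fourth one to $e'$. These later bonds have length at most

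$$\frac{\ell(R_0-\varepsilon)+3}{\ell-4}\le R_0-\frac\varepsilon2 .$$

Now put the interior beads, one at a time, at free points within $\varepsilon/8$ of these positions. The resulting configurations begin with a pattern, fill a volume at least $c$, and have block energy at most $C$. In general the block energy is at least $-\ell m_*$, and the accessible volume is at most $C$.

Thus a usable block begins with a pattern with probability at least $e^{-\beta C}$, conditionally on all other beads. Given the conditioned beads, this event depends only on the block itself. The number of patterns therefore dominates a binomial variable, and Chebyshev's inequality completes the proof. ∎

### 3.3 Rare Packing Fluctuations

In the Flory melt the bounds of Lemma 2 can be improved to exponential tails.

**Lemma 4.** Consider the Flory melt with $\bar N\ge e^{\beta C}$.

(i) In both models, $\mathrm{Prob}(m_i\ge m)\le e^{-\beta cm^2}$ for $m\ge C$.

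(ii) In the original model, for every $K$ there is an $r>0$, independent of $T,M,J$, such that $\mathrm{Prob}(r_i<r)\le e^{-\beta K}$.

*Proof.* Let $Q(M,J)=\frac1{M!}\sum_{\rm graphs}\int e^{-\beta H}$ at fixed volume. We use Lemmas 2 and 3 for densities in $[\rho_1/3,2\rho_2]$. We may assume that $M$ is large and $J\le M/4$.

*Changing the number of beads.* For $M/3\le M'<M$ and $J'\le J$ we claim

$$Q(M',J')\le e^{\beta C}Q(M'+1,J'+1),\qquad Q(M',J')\le e^{\beta C}Q(M'+1,J').\tag{3}$$

For the first bound, insert a single bead. In every configuration a volume $cV$ is available at an energy cost at most $C$. The insertion can be undone in at most $J'+1\le CV$ ways.

For the second, insert a bead at a free point within $0.1$ of the midpoint of a bond. There are at least $M/12$ bonds. By Lemma 2, on average $cM$ of them allow this at a cost at most $C$. The insertion can be undone in at most $M$ ways.

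We also have

$$Q(M+1,J)\le e^{\beta C}Q(M,J).\tag{4}$$

Indeed, by Lemma 3 the larger melt contains on average at least $e^{-\beta C}M$ patterns. Deleting $b_2$ from a pattern raises the energy by at most $U(1.3)+m_*$. The deletion is undone by naming a bond and a point in a bounded ball.

*Proof of (i).* Fix a cell $z$ and a large $m$. Let $W(M',J',k)$ be the part of $Q(M',J')$ in which $k_z=k$ and no neighbour of $z$ holds more than $2m$ beads. For $m/2<k\le m$, deleting one or two beads from $z$ lowers the pair energy by at least

$$20\kappa(m/2-2)-2\kappa m\ge m .$$

If some bead in $z$ has at most one bond, delete it.

Otherwise orient the chains, and classify the beads in $z$ by the cells of their predecessor and successor. For $m>6\kappa^2$ some class has four members. Two of them, $i$ and $j$, lie on different chains or at least three steps apart. Delete both. Bond the two predecessors to each other, and likewise the two successors. This exchanges parts of two chains, or reverses part of one chain. It creates no ring and preserves $J'$. The two new bonds are shorter than 1.

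Each of these operations is undone by giving the deleted positions and naming at most four beads in neighbouring cells. Hence

$$W(M',J',k)\le Cm^4e^{-\beta(m-C)}\big[W(M'-1,J'-1,k-1)+W(M'-1,J',k-1)+W(M'-2,J',k-2)\big].$$

Start from $k=m$ and iterate until $k\le m/2$, which takes at least $m/4$ steps. Then use $W\le Q$ and (3). For $m\ge C$ we get

$$W(M,J,m)/Q(M,J)\le e^{-\beta m^2/8}.$$

Now start from any cell with $k_z\ge m$. As long as possible, move to a neighbour holding more than twice as many beads. If this stops after $l$ moves, we have reached a cell within distance $Cl$ that holds at least $2^lm$ beads and satisfies the condition in $W$. Summing over $l$, the final cell and its occupation shows that $k_z\ge m$ has probability at most $e^{-\beta m^2/16}$.

There are at most $CM$ cells, and $m_i$ is at most $C$ times the largest nearby $k_z$. This gives (i).

*Proof of (ii).* Suppose $r_i<r\le0.9$ and $m_i\le m$. If bead $i$ has at most one bond, delete it. Otherwise replace it by two beads, at free points within $0.1$ of the trisection points of the segment joining its bonded neighbours. The new bonds are at most $1.2$ long.

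In both cases the energy falls by at least $r^{-12}-Cm^5$. Counting inverses as above and using (3), (4) and (i), we find

$$\mathrm{Prob}(r_i<r)\le e^{-\beta cm^2}+e^{-\beta(r^{-12}-Cm^5)}.$$

Choose first $m$ and then $r$. ∎

## 4 Dynamic Properties

Our main result says that a monomer eventually spreads at least as far as a subchain around it extends.

**Theorem 1.** For every $\eta\in(0,1)$ there is a constant $E$ such that, for all $T\le2$, all integers $s\ge1$ and all $\bar N\ge s^2e^{E/T}$,

$$\sqrt{F_q(t)}\le\sqrt{P_s(q)}+\eta\qquad\text{for all }q>0,\ t\ge t_s .\tag{5}$$

The time $t_s$ does not depend on the volume or the chain lengths. It is

- (a) $t_s=\exp(s^{16}e^{E/T})$ for any prescribed lengths, in particular for monodisperse melts;
- (b) $t_s=e^{E_s/T}$ for the Flory melt, with $E_s$ independent of $T$;
- (c) $t_s=s^4e^{E/T}$ for the Flory melt in the levelled model.

We prove it by applying Lemma 1 with a σ-algebra that leaves only the stored length free.

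### 4.1 Transport of Stored Length

Split the window into maximal runs of beads joined by bonds shorter than $0.1$. The first bead of a run is its *leader*. A run is a *site* if it has one or two beads, is not the last run, and its leader lies at a distance in $[0.2,1.3]$ from the next leader. The second bead of a site, if present, is its *follower*. In a pattern, $b_1$ leads an occupied site and $b_3$ leads an empty one.

Deleting a follower changes neither the leaders nor the set of sites. The same holds for inserting one within $0.1$ of the leader of an empty site. Such changes therefore preserve the *reduced sequence*, which is the window with all followers deleted.

Let $k_0=\lfloor n/32m_*\rfloor$. Independently of the configuration, draw $k_0$ independent pairs of uniform indices. The first index of a pair points to one of the first $n/4$ beads of the reduced sequence. The second points to one of the last $n/4$, counted from the right.

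Fix a small length $r_*>0$, or $r_*=0$ in the levelled model. A pair is *active* if the following hold.

1. Both indices point to leaders of sites. Each of these leaders is farther than 3 from the beads indicated by the other $2k_0-1$ indices.
2. Each leader has at most $m_*$ beads within distance 2.5, not counting its own follower.
3. Exactly one of the two sites is occupied, and its follower is at least $r_*$ from every other bead.

Let $x^\circ$ be the configuration with the followers of the active pairs deleted. Let $\mathcal G$ be generated by the indices, the set of active pairs and $x^\circ$.

By condition 1, followers of different active pairs do not interact, and they do not affect the conditions for any other pair. So, given $\mathcal G$, they are independent. Each is distributed over the allowed positions $\xi$ at its two sites, with density proportional to $e^{-\beta\Delta(\xi)}$, where $\Delta$ is the insertion energy.

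By condition 2, $\Delta\ge-C$ everywhere and $\Delta\le C$ at free points. Free points are allowed if $r_*$ is small. Each site therefore has total weight between $e^{-\beta C}$ and $e^{\beta C}$.

Call a configuration *regular* if its window beads satisfy

$$\begin{aligned}&m_i\le m_1\ \text{ and }\ r_i\ge r_*\ \text{ for all }i&&\text{(original model)},\\&\textstyle\sum_ie^{\beta C_1m_i}\le\Lambda n&&\text{(levelled model)}.\end{aligned}\tag{6}$$

Here $m_1$ and $\Lambda$ are parameters, and $C_1$ is a large constant depending only on $h$. In the original model we put $\Lambda=\exp(\beta Cm_1^7r_*^{-12})$. If $x$ is regular, so is $x^\circ$.

Let $\Gamma\in\mathcal G$ be the event that $x^\circ$ is regular and at least $2p^2k_0$ pairs are active.

**Lemma 5.** For all $u$ in the domain of $\mathcal E$,

$$\langle1_\Gamma\mathrm{Var}(u|\mathcal G)\rangle\le e^{\beta C}\Lambda n^2\,\mathcal E(u).$$

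*Proof.* It suffices to treat smooth $u$ and fixed indices. By the Efron-Stein inequality [17], the variance of a function of independent variables is at most the sum of its expected variances in the single variables. There are fewer than $n$ pairs, so we must bound the contribution of one pair by $e^{\beta C}\Lambda n\,\mathcal E(u)$.

Let $y$ be the configuration with the follower of this pair deleted. Its window is $y_0,\dots,y_{2n-1}$. Write $y\oplus_k\xi$ for $y$ with a bead at $\xi$ inserted into the bond $(y_k,y_{k+1})$. The configuration $y$ determines the two bonds that belong to the pair. By the bounds on $\Delta$, the contribution is at most

$$\frac{e^{\beta C}}Z\int dy\,e^{-\beta H(y)}\sum_{a\le b}\iint d\xi\,d\xi'\,\big|u(y\oplus_a\xi)-u(y\oplus_b\xi')\big|^2 .\tag{7}$$

Here $a$ and $b$ range over those two bonds, and $\xi,\xi'$ over allowed positions. The integral over $y$ is restricted to configurations arising from $\Gamma$ with this pair active.

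*The route.* For $a\le k\le b$ choose a random point $z_k$ within $0.1$ of the midpoint of $(y_k,y_{k+1})$. First move the extra bead straight from $\xi$ to $z_a$. Then, for $k=a+1,\dots,b$, pass from $y\oplus_{k-1}z_{k-1}$ to $y\oplus_kz_k$ by moving the two beads with labels $k$ and $k+1$ along

$$w=(1-\theta)z_{k-1}+\theta y_k,\qquad w'=(1-\theta)y_k+\theta z_k,\qquad0\le\theta\le1.\tag{8}$$

Finally move the extra bead from $z_b$ to $\xi'$. We associate the first move with $y_a$, the move (8) with $y_k$, and the last move with $y_b$.

*The barriers.* In (8) the middle bond is at most $0.85$ long. Each outer bond is no longer than the larger of $0.85$ and the corresponding bond of $y$. In the first and last moves the two new bonds are at most $1.4$ long. So the bond energy exceeds that of $y$ by at most $C$, however stretched the chain is.

A move associated with $y_k$ involves only the $\tilde m_k$ beads of $y$ within distance 4 of $y_k$. Active followers are well separated. Hence $\tilde m_k$ is at most $C$ plus the value of $m_i$ in $x^\circ$ at $y_k$, or at its leader if $y_k$ is an active follower.

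In the levelled model take the $z_k$ independent and uniform. The move then has

$$H\le H(y)+T\ln R_k,\tag{9}$$

with $R_k=e^{\beta C_1\tilde m_k}$.

In the original model we must also avoid collisions. Suppose a segment of bounded length starts at least $r_*$ from a given point and passes within $d\le r_*/2$ of it. Then its far end lies in a cone of volume at most $C(d/r_*)^2$.

Put $d=cr_*/\sqrt{m_1}$. Choose $z_a,\dots,z_b$ in turn, each uniformly among the points of its ball that satisfy the following conditions.

- The segments from $y_k$ and from $y_{k+1}$ to $z_k$ stay at distance $d$ from all beads of $y$ other than their starting bead.
- $|z_k-y_{k+1}|\ge r_*$.
- If $k>a$, the segment from $y_k-z_{k-1}$ to $z_k-y_k$, which is traced by $w'-w$, stays at distance $d$ from the origin.
- The segment from $\xi$ to $z_k$ if $k=a$, and from $\xi'$ to $z_k$ if $k=b$, stays at distance $d$ from all beads of $y$.

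Every starting point is at least $r_*$ from the points to be avoided. The excluded volume is therefore at most $Cm_1(d/r_*)^2+Cr_*^3$, which is less than half of the ball. The moving beads have pair energy at most $Cm_1d^{-12}$, so (9) holds with $R_k=\Lambda$.

In both models each $z_k$ has a bounded density given the earlier ones, and $\sum_{\rm moves}R_k\le e^{\beta C}\Lambda n$.

*The sum over moves.* The Cauchy-Schwarz inequality gives

$$\big|u(y\oplus_a\xi)-u(y\oplus_b\xi')\big|^2\le e^{\beta C}\Lambda n\sum_{\rm moves}\frac1{R_k}\int_0^1|\nabla u(x_\theta)|^2d\theta .$$

Here $x_\theta$ is the configuration during the move, and the gradient acts on the moving beads only. By (9), $e^{-\beta H(y)}/R_k\le e^{-\beta H(x_\theta)}$. We may now drop the restriction on $y$.

For the move (8), change variables from $(z_{k-1},z_k)$ to $(w,w')$. This produces a factor $\theta^{-3}(1-\theta)^{-3}$. Since $|w-y_k|\le1-\theta$ and $|w'-y_k|\le\theta$, the integral over $y_k$ gives at most $C\min(\theta,1-\theta)^3$. The product is bounded. The move thus contributes at most $C\langle|\nabla_ku|^2+|\nabla_{k+1}u|^2\rangle$.

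In the first and last moves, the moving bead is a convex combination of two points with bounded joint density and bounded support. Its density is therefore bounded too. Such a move in bond $k$ contributes at most $C\langle|\nabla_{k+1}u|^2\rangle$.

Summing over $k$ bounds (7) by $e^{\beta C}\Lambda n\,\mathcal E(u)$. ∎

### 4.2 Structural Relaxation

*Proof of Theorem 1.* Take $n$ of order $s^2e^{\beta C}$, with $C$ large. Set $\Gamma=\emptyset$ for beads without a window. Since $\eta$ is arbitrary, it suffices to make each error in (1) tend to zero with $\eta$.

*Number of active pairs.* Fix a configuration with $pn$ patterns in each zone. Call a pair *successful* if it satisfies condition 1, its left index points to the bead $b_1$ of a pattern, and its right index points to the bead $b_3$ of a pattern. In a regular configuration, successful pairs are active.

The left index finds such a bead with probability at least $4p$. The right index finds one farther than 3 from it with probability at least $4(pn-m_*)/n\ge2p$. The other indices spoil condition 1 with probability at most $16k_0m_*/n\le1/2$. The expected number of successes is therefore at least $4p^2k_0$.

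Leaders satisfying condition 1 are more than 3 apart. So redrawing one pair changes the number of successes by at most $C$, and its variance is at most $Ck_0$. Chebyshev's inequality and Lemma 3 give

$$\mathrm{Prob}(\Gamma^c)\le\eta+\frac C{p^4k_0}+\mathrm{Prob}(x\text{ has a window and is not regular}).\tag{10}$$

The middle term is at most $\eta$ by the choice of $n$.

*Spreading of the tagged bead.* Let $X$ be the number of active followers that occupy their left site. Left followers have labels below $n/2$, and right followers have labels above $3n/2$. Hence

$$x_{n+l}=x^\circ_{n+l-X}\qquad(0\le l<s).$$

On $\Gamma$ and given $\mathcal G$, $X$ is a sum of independent Bernoulli variables with variance $\sigma^2\ge e^{-\beta C}n$. Its law $\pi$ is log-concave, hence unimodal. Its characteristic function is bounded in modulus by $e^{-c\sigma^2\vartheta^2}$ on $[-\pi,\pi]$, so $\max_k\pi_k\le C/\sigma$. It follows that

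$$\sum_k|\pi_{k+l}-\pi_k|\le Cl/\sigma .$$

Put $f_s=s^{-1}\sum_{l<s}e^{i\mathbf q\cdot x_{n+l}}$. On $\Gamma$ we obtain $|\langle f-f_s|\mathcal G\rangle|\le Cs/\sigma\le\eta$. After averaging, the first term in (1) is therefore at most $\sqrt{P_s(q)}+\eta$.

*Regularity.* It remains to make the last term of (10) at most $\eta$.

(a) By Lemma 2 and a union bound over the window, $m_1=r_*^{-12}=Cn$ suffices. Then $\Lambda=\exp(\beta Cn^8)$.

(b) The window has at most $s^2e^{\beta C}$ beads. By Lemma 4 we can choose $m_1$ and $r_*$ depending on $s$ but not on $T$. Then $T\ln\Lambda$ is independent of $T$.

(c) By Lemma 4(i), the mean of $e^{\beta C_1m_i}$ is at most $e^{\beta C}$. By Markov's inequality we can take $\Lambda=e^{\beta C}$.

By Lemma 5, the last term in (1) is at most $\eta$ for $t\ge e^{\beta C}\Lambda n^2$. This gives the three values of $t_s$. ∎

Chains of fixed length, such as the decamers of Ref. [4], are much easier. For them the familiar device of exchanging identical molecules works, with constants that grow with $N$. We include the argument in order to cover all lengths.

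**Proposition 2.** For a monodisperse melt with fixed $N$, and for given $q$ and $\eta$, there are $E$ and $M_0$ such that $F_q(t)\le\eta$ whenever $M\ge M_0$ and $t\ge e^{E/T}$.

*Proof.* Constants may now depend on $N$ and $q$. Tile the box with cubes of side between $R$ and $2R$. The *group* of the tagged chain consists of the $k$ chains whose first bead lies in the same cube as its own. Let $\mathcal G$ record this cube and the configuration without chain labels. Given $\mathcal G$, the tagged chain is uniform in the group.

Let $\Gamma$ require that $k\ge k_1$, and that at most $m_1$ beads lie within $2N+5$ of the cube, all with $r_i\ge r_*$. Counting cubes and using Lemma 2, we have

$$\mathrm{Prob}(\Gamma^c)\le\frac{k_1N}{\rho_1R^3}+\frac{C(R+N)^3}{m_1}+Cm_1r_*^{12}.$$

As in (2), the averaged square of the first term in (1) is at most $1/qD+CD^3/k_1$. Choosing $D,k_1,R,m_1,r_*$ in this order makes both quantities small.

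The function $u=e^{t\mathcal L}f$ is symmetric in the untagged chains. So it suffices to bound $\sum_b\langle1_\Gamma|u(x^b)-u(x)|^2\rangle$, where $x^b$ exchanges the tagged chain with chain $b$ of its group.

Choose $2N$ target points within $0.1$ of the centre of the cube. Move the two chains linearly to these points, once from $x$ and once from $x^b$. By the cone estimate, at least half of all targets keep the moving beads at distance $c$ from all other beads on both routes. We choose uniformly among these.

By the convexity of $U$, the energy rises by at most $C$. The interpolated positions have bounded density, as for the first move in Lemma 5. The group does not change along the routes, so each gradient is counted at most $m_1$ times in the sum over $b$. Lemma 1 now applies with $\tau=e^{\beta C}$. ∎

Fix $q$, for instance at the first peak of the structure factor. By (2) there is an $s$, independent of $T$, with $P_s(q)\le1/16$. With $\eta=1/4$, (5) gives $F_q(t_s)\le1/4<0.3$. Combining (a) with Proposition 2 for the finitely many shorter lengths, and using (b), we obtain the following.

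**Corollary 3.**

1. For every $T_{\min}>0$, the time $\tau_\alpha$ of the monodisperse melt is bounded uniformly in $T\in[T_{\min},2]$, in $\rho\in[\rho_1,\rho_2]$, in all chain lengths $N$ and in all sufficiently large $M$.
2. For the Flory melt there is a constant $E$ such that $\tau_\alpha\le e^{E/T}$ for all $T\le2$ and $\bar N\ge e^{E/T}$, in any volume.

### 4.3 Monomer Displacement

Since $\sin x/x\ge1-x^2/6$, we have $F_q(t)\ge1-q^2g(t)/6$. Theorem 1 with $\eta=1/4$ therefore gives

$$g(t)\ge\frac9{2q^2}\qquad\text{if }P_s(q)\le\frac1{16}\text{ and }t\ge t_s .\tag{11}$$

By (2) with $D=32/q$, we may take $q=Cs^{-1/3}$ for $s\ge C$. Hence $g(t_s)\ge cs^{2/3}$ in all three cases. In particular, the monomers are not localised in the long-chain limit at any $T>0$.

In case (c), put $\tau=e^{E/T}$ and $s=\lfloor(t/\tau)^{1/4}\rfloor$. The condition on $\bar N$ holds for $t\le\bar N^2/\tau$, and (11) yields the following.

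**Corollary 4.** In the Flory melt of the levelled model, for $C\tau\le t\le\bar N^2/\tau$,

$$g(t)\ge c\,(t/\tau)^{1/6}.$$

If the subchains also satisfy $P_s(q)\le A/(q^2s)$, then in the same range

$$g(t)\ge cA^{-1}(t/\tau)^{1/4}.$$

The first bound needs no assumption on the conformations. The extra hypothesis holds for the Debye function, with $A=12/b^2$ for segment length $b$. We have not proved it for the melt. Under this hypothesis, the exponent of the tube model [11] is a lower bound, and the associated rate $1/\tau$ falls no faster than an Arrhenius law.

## 5 Conclusions

Under equilibrium Brownian dynamics, neither the MCT power law nor the VFT law fitted in Ref. [4] can describe a true divergence of $\tau_\alpha$ for this Hamiltonian. This holds along every cooling path of bounded, nonvanishing density, and it remains true for infinite molecular weight. Both $T_c$ and $T_0$ are thus parameters of a crossover. For long Flory chains, every law with an unbounded effective activation energy $T\ln\tau_\alpha$ is excluded as well.

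The results have the following limits.

- They concern Brownian dynamics. Simulations indicate that the α-process is insensitive to the microscopic dynamics [18], but we prove nothing about the deterministic thermostat of Ref. [4].
- They concern the Gibbs state, which may be crystalline or phase separated at low temperature. They do not apply to a metastable liquid branch or to collective correlators.
- The constant $E$ is very large. The bounds do not conflict with the quality of the fits in the simulated range.
- For long monodisperse chains our bound is doubly exponential in $1/T$, because the rebonding in Lemma 4 changes chain lengths. An Arrhenius bound for them remains open, as does the law $t_s\propto s^4$ for the unlevelled core.
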